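\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mfa}{\mathfrak{a}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Short Proofs for Trimming Complexes]{Short Proofs for Trimming Complexes and Betti Tables of Determinantal Facet Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
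We give short proofs of VandeBogert's two main theorems on trimming: the iterated trimming complex is a free resolution, and the ideal obtained by discarding maximal minors of a generic $n\times m$ matrix with pairwise disjoint column sets has an explicit Betti table. The first proof treats all trimmed generators at once. The second needs neither the trimming complex nor a formula for any comparison map, and it applies whenever any two of the discarded minors share at most $n-2$ columns.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring and $I=(\phi_1,\dots,\phi_s)$ an ideal. To \emph{trim} $I$ is to replace some of the generators $\phi_i$ by their multiples $\mfa_i\phi_i$, for suitable ideals $\mfa_i$. Christensen, Veliche, and Weyman \cite{CVW} applied this operation to Gorenstein ideals in their study of Tor algebras. VandeBogert showed in \cite[Theorem 3.4]{V} that resolutions of $R/I$ and of the rings $R/\mfa_i$ can be assembled into a resolution of the quotient by the trimmed ideal, called the iterated trimming complex.

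The main application in \cite{V} concerns determinantal facet ideals, which are the ideals generated by a subset of the maximal minors of a generic matrix (see \cite{EHHM}). Herzog, Kiani, and Saeedi Madani \cite{HKS} found the linear strand of every such ideal. When the omitted minors have pairwise disjoint column sets, \cite[Theorem 5.6]{V} gives the entire Betti table.

In \cite{V}, the resolution theorem is first proved for one generator, by finding the homology of both rows of a mapping cone. The general case follows by an induction that matches an iterated cone with a single one. The Betti table is then obtained by writing down maps from the Eagon--Northcott complex to Koszul complexes as sums over certain families of index sets, checking that these maps commute with the differentials, and computing their ranks. Later papers that use the construction, such as \cite{FH,Vmon,Vcw}, refer to VandeBogert's work for its exactness, and we know of no other proof of either theorem.

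Here we reprove both results. For the first, we observe that shrinking one term in the resolution of $R/I$ already gives a resolution of the trimmed quotient, although not a free one. The trimming complex maps onto it with exact kernel. There is no induction, and the homology of the two rows plays no role. For the second, we use the long exact sequence of Tor. The one thing to be determined is the kernel of a comparison map, and this can be read from the Eagon--Northcott differential without knowing the map. The only inputs beyond basic homological algebra are the Koszul and Eagon--Northcott resolutions. Remark \ref{rk:credit} describes what this argument has in common with \cite{HKS} and \cite{Vcw}.

Section \ref{sec:trim} proves the resolution theorem (Theorem \ref{thm:trim}). Section \ref{sec:betti}, which is independent of it, proves the formula for the Betti table (Theorem \ref{thm:betti}) under a hypothesis that allows the column sets to overlap. Statements of \cite{V} are numbered as in the arXiv version.

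\section{Exactness of Iterated Trimming Complexes}\label{sec:trim}

This section recalls the iterated trimming complex and proves that it is a resolution. The data are those of \cite[Setup 3.1]{V}, except that the ring need not be a polynomial ring and no grading is required.

\begin{setup}\label{set:trim}
Let $R$ be a commutative ring, $I$ an ideal, and $(F_\bullet,d_\bullet)$ a free resolution of $R/I$ with $F_0=R$. Fix a decomposition into free modules
$$F_1=F_1'\oplus G_0,\qquad G_0=Re_1\oplus\cdots\oplus Re_t,$$
where $e_1,\dots,e_t$ is a basis of $G_0$. Let $d_2':F_2\to F_1'$ and $d_0:F_2\to G_0$ be the two components of $d_2$. Suppose that $\mfa_1,\dots,\mfa_t$ are ideals with $d_0(F_2)\subseteq\bigoplus_i\mfa_ie_i$, and put
$$J:=d_1(F_1')+\mfa_1d_1(e_1)+\cdots+\mfa_td_1(e_t).$$

For each $i$, take a free resolution $G^i_\bullet$ of $R/\mfa_i$ with $G^i_0=R$, and identify $G_0^i$ with $Re_i$. Let $(G_\bullet,\delta_\bullet)$ be the direct sum of these resolutions, so that $\im\delta_1=\bigoplus_i\mfa_ie_i$.
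\end{setup}

The projection $F_1\to G_0$ carries $\im d_2$ into $\im\delta_1$. By the comparison theorem for resolutions, it extends to maps $q_j:F_{j+1}\to G_j$ satisfying
\begin{equation}\label{eq:q}
\delta_1q_1=d_0,\qquad \delta_jq_j=q_{j-1}d_{j+1}\quad(j\geq2).
\end{equation}
Written out on the summands $G^i_\bullet$, these are the conditions imposed on the maps $q^i_j$ in \cite{V}.

\begin{theorem}[{\cite[Theorem 3.4]{V}}]\label{thm:trim}
In Setup \ref{set:trim}, let $q_\bullet$ be any maps satisfying \eqref{eq:q}. Then
$$\xymatrix{
\cdots\ar[r]&F_3\ar[r]^{d_3}\ar[d]^{q_2}&F_2\ar[rr]^{d_2'}\ar[d]^{q_1}&&F_1'\ar[d]^{d_1}\\
\cdots\ar[r]&G_2\ar[r]^{\delta_2}&G_1\ar[rr]^{-d_1\delta_1}&&R}$$
is a morphism of complexes, and its mapping cone $C_\bullet$ is a free resolution of $R/J$.
\end{theorem}

\begin{proof}
The top row is a complex because $d_2'd_3$ is a component of $d_2d_3$. The rightmost square commutes because $d_1(d_2'+\delta_1q_1)=d_1d_2=0$, and the others commute by \eqref{eq:q}. The cone has terms $C_0=R$, $C_1=F_1'\oplus G_1$, and $C_j=F_j\oplus G_j$ for $j\geq2$. Its differentials are
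$$\partial_1(f,g)=d_1(f-\delta_1g),\qquad \partial_j(f,g)=(-d_jf,\ q_{j-1}f+\delta_jg)\quad(j\geq2),$$
with $d_2'$ in place of $d_2$ when $j=2$.

The submodule $N:=F_1'\oplus\im\delta_1$ of $F_1$ contains $\im d_2=\Ker d_1$, and $d_1(N)=J$. Hence
$$\widetilde F_\bullet:\qquad\cdots\longrightarrow F_3\xrightarrow{\,d_3\,}F_2\xrightarrow{\,d_2\,}N\xrightarrow{\,d_1\,}R$$
is acyclic, with $H_0=R/J$. Define a surjection $p:C_\bullet\to\widetilde F_\bullet$ by
$$p_0=\mathrm{id}_R,\qquad p_1(f,g)=f-\delta_1g,\qquad p_j(f,g)=(-1)^{j-1}f\quad(j\geq2).$$
The identity $p_{j-1}\partial_j=d_jp_j$ is immediate for $j\neq2$, and for $j=2$ it reads $-d_2'f-\delta_1q_1f=-d_2f$. Since $F_1'\cap G_0=0$, the kernel of $p$ is the exact complex
$$\cdots\longrightarrow G_3\longrightarrow G_2\longrightarrow\Ker\delta_1\longrightarrow0.$$
Thus $p$ induces an isomorphism on homology.
\end{proof}

\begin{remark}
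The case $t=1$ is \cite[Theorem 2.5]{V}. If the data of Setup \ref{set:trim} are graded, then the identification $G_0^i=Re_i$ shifts $G^i_\bullet$ by $\deg e_i$. The maps $q_j$ can then be chosen of degree zero, and $C_\bullet$ is a graded resolution.
\end{remark}

\section{Betti Tables for Ideals Obtained by Discarding Maximal Minors}\label{sec:betti}

We now turn to determinantal facet ideals. After fixing notation, we determine the kernel of a natural map on Tor for an arbitrary set of discarded minors. A restriction on their overlaps then yields the Betti table. Throughout, $\beta_{\ell,j}(-)=\dim_k\tor^R_\ell(-,k)_j$, and $\binom ab=0$ unless $0\leq b\leq a$.

\begin{setup}\label{set:det}
Let $k$ be a field, $M=(x_{ic})$ an $n\times m$ matrix of indeterminates with $1\leq n\leq m$, and $R=k[x_{ic}]$ with the standard grading. For an $n$-subset $\tau$ of $[m]=\{1,\dots,m\}$, write $\Delta_\tau$ for the maximal minor on the columns $\tau$. Let $I$ be the ideal of all maximal minors. Fix distinct $n$-subsets $\sigma_1,\dots,\sigma_r$ of $[m]$, where $r\geq1$, and put
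$$K':=(\Delta_\tau\mid\tau\neq\sigma_1,\dots,\sigma_r).$$
Call a subset of $[m]$ a \emph{clique} if it contains none of the $\sigma_j$.
\end{setup}

We use the theorem of Eagon and Northcott \cite{EN} in the following form (see \cite[Section 2]{HKS} for this description in terms of bases). The module $I$ has a minimal graded free resolution $(E_\bullet,d)$ with $E_\ell=R\otimes_kV_\ell$. The vector space $V_\ell$ lies in degree $n+\ell$ and has basis
$$e_{\alpha,\tau}\qquad\big(\alpha\in\mathbb Z_{\geq0}^n,\ \ \alpha_1+\cdots+\alpha_n=\ell,\ \ \tau\subseteq[m],\ \ |\tau|=n+\ell\big).$$
The augmentation sends $e_{0,\tau}$ to $\Delta_\tau$. For $v\in V_\ell$ with $\ell\geq1$,
\begin{equation}\label{eq:EN}
dv=\sum_{i,c}x_{ic}\,D_{ic}v,\qquad
D_{ic}e_{\alpha,\tau}=\begin{cases}\pm e_{\alpha-\epsilon_i,\,\tau\setminus\{c\}}&\text{if $\alpha_i>0$ and $c\in\tau$},\\0&\text{otherwise},\end{cases}
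\end{equation}
where $D_{ic}:V_\ell\to V_{\ell-1}$ is $k$-linear and $\epsilon_i$ is the $i$th unit vector. The signs will not matter.

\begin{lemma}\label{lem:kernel}
In Setup \ref{set:det}, let $\ell\geq0$ and let
$$\pi_\ell:V_\ell=\tor^R_\ell(I,k)\longrightarrow\tor^R_\ell(I/K',k)$$
be induced by the projection $I\to I/K'$. Then $\Ker\pi_\ell$ is spanned by the $e_{\alpha,\tau}$ for which $\tau$ is a clique.
\end{lemma}

\begin{proof}
The map $\pi_0$ is the projection $I_n\to I_n/K'_n$ of degree $n$ components, so the claim holds for $\ell=0$. Let $\ell\geq1$ and assume the claim for $\ell-1$.

Let $(G_\bullet,\delta)$ be the minimal graded free resolution of $I/K'$, and let $q:E_\bullet\to G_\bullet$ be any graded lift of the projection. By minimality, each $G_j$ is generated in degrees at least $n+j$. So $q$ sends $V_j$ into the $k$-span of a homogeneous basis of $G_j$, and $q|_{V_j}$ has the same kernel as $\pi_j$. Moreover, $\delta$ is injective on $(G_\ell)_{n+\ell}$, because $(G_{\ell+1})_{n+\ell}=0$. For $v\in V_\ell$ we have
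$$\delta(qv)=q(dv)=\sum_{i,c}x_{ic}\,q(D_{ic}v).$$
Since the variables are linearly independent over $k$, it follows that
\begin{equation}\label{eq:rec}
v\in\Ker\pi_\ell\quad\Longleftrightarrow\quad D_{ic}v\in\Ker\pi_{\ell-1}\ \text{ for all }i,c.
\end{equation}

The basis elements not killed by $D_{ic}$ go to distinct basis elements, up to sign, so no cancellation occurs in $D_{ic}v$. Also, each $\alpha$ has a positive entry, as $\ell\geq1$. By induction, the right side of \eqref{eq:rec} therefore says that $\tau\setminus\{c\}$ is a clique for every $e_{\alpha,\tau}$ occurring in $v$ and every $c\in\tau$. Since $|\tau|>n$, this holds exactly when every such $\tau$ is a clique.
\end{proof}

\begin{prop}\label{prop:quot}
In Setup \ref{set:det}, assume that any two of the $\sigma_j$ have at most $n-2$ elements in common. Then
$$I/K'\cong\bigoplus_{j=1}^r(R/\mfa_j)(-n),\qquad\text{where }\ \mfa_j:=(x_{ic}\mid 1\leq i\leq n,\ c\notin\sigma_j).$$
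\end{prop}

\begin{proof}
A presentation of $I/K'$ is obtained from $d:E_1\to E_0$ by setting $e_{0,\tau}=0$ for $\tau\neq\sigma_1,\dots,\sigma_r$. Consider a relation $de_{\epsilon_i,\rho}$, where $|\rho|=n+1$. By hypothesis, $\rho$ contains at most one $\sigma_j$. If it contains none, the relation becomes zero. If $\rho=\sigma_j\cup\{c\}$, it becomes $\pm x_{ic}e_{0,\sigma_j}$.
\end{proof}

\begin{theorem}\label{thm:betti}
In Setup \ref{set:det}, assume that any two of the $\sigma_j$ have at most $n-2$ elements in common. Let $N_\ell$ be the number of $(n+\ell)$-subsets of $[m]$ that contain some $\sigma_j$, and put $\rk_\ell:=\binom{n+\ell-1}{\ell}N_\ell$. Then for all $\ell\geq1$,
\begin{align*}
\beta_{\ell,\,\ell+n-1}(R/K')&=\binom{n+\ell-2}{\ell-1}\binom{m}{n+\ell-1}-\rk_{\ell-1},\\
\beta_{\ell,\,\ell+n}(R/K')&=r\binom{n(m-n)}{\ell}-\rk_\ell,
\end{align*}
and the only other nonzero Betti number is $\beta_{0,0}=1$. If moreover the $\sigma_j$ are pairwise disjoint, then
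\begin{equation}\label{eq:rk}
\rk_\ell=\binom{n+\ell-1}{\ell}\sum_{i=1}^r(-1)^{i+1}\binom ri\binom{m-in}{\ell-(i-1)n}.
\end{equation}
\end{theorem}

\begin{proof}
For $\ell\geq1$ we have $\tor_\ell^R(R/K',k)\cong\tor^R_{\ell-1}(K',k)$. Thus the sequence $0\to K'\to I\to I/K'\to0$ gives exact sequences of graded vector spaces
\begin{equation}\label{eq:ses}
0\longrightarrow\coker\pi_\ell\longrightarrow\tor^R_\ell(R/K',k)\longrightarrow\Ker\pi_{\ell-1}\longrightarrow0.
\end{equation}
For every $\ell\geq0$, the source of $\pi_\ell$ lies in degree $n+\ell$ and has dimension $\binom{n+\ell-1}{\ell}\binom m{n+\ell}$. Each $R/\mfa_j$ is resolved by the Koszul complex on $n(m-n)$ variables, so by Proposition \ref{prop:quot} the target lies in degree $n+\ell$ and has dimension $r\binom{n(m-n)}\ell$. By Lemma \ref{lem:kernel}, the rank of $\pi_\ell$ is $\rk_\ell$. The Betti numbers now follow from \eqref{eq:ses}.

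If the $\sigma_j$ are pairwise disjoint, then the union of any $i$ of them lies in exactly $\binom{m-in}{n+\ell-in}$ subsets of size $n+\ell$. Inclusion--exclusion gives \eqref{eq:rk}.
\end{proof}

\begin{remark}
Pairwise disjoint sets satisfy the hypothesis of Theorem \ref{thm:betti} whenever $n\geq2$ or $r=1$. The two formulas are then rows $n-1$ and $n$ of the table in \cite[Theorem 5.6]{V}, and $r=1$ gives \cite[Theorem 4.15]{V}. The remaining case, $n=1$ and $r\geq2$, has to be excluded from that statement: there $K'$ is generated by variables, whereas the formula would give $\beta_{1,2}=\binom r2$. The last two columns displayed in \cite{V} are instances of the general column as soon as $(n-1)(m-n)\geq2$. For the other sizes, the general column is the one to use.
\end{remark}

\begin{remark}\label{rk:credit}
For arbitrary $\sigma_1,\dots,\sigma_r$, the space $\coker\pi_\ell$ lies in degrees at least $n+\ell$. So Lemma \ref{lem:kernel} and \eqref{eq:ses} show that $\beta_{\ell,\ell+n-1}(R/K')$ is $\binom{n+\ell-2}{\ell-1}$ times the number of cliques of size $n+\ell-1$. This formula is due to Herzog, Kiani, and Saeedi Madani, and the lemma should be regarded as a form of \cite[Theorem 4.1]{HKS}. Their proof combines a homological characterization of linear strands with multigraded computations of homology and of first syzygies. The equivalence \eqref{eq:rec} replaces those steps, but the passage between $\tau$ and the sets $\tau\setminus\{c\}$ also occurs in their argument.

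The principle behind \eqref{eq:rec}, that a linear syzygy is determined by the coefficients of its differential, is standard (see \cite[Chapter 7]{E}). The linear strand of a trimmed ideal is described as the kernel of the comparison maps in \cite[Corollary 3.5]{Vcw}. Conditions like the one in Proposition \ref{prop:quot} are used for monomial ideals in \cite{Vmon,Vcw}.
\end{remark}

We end with an ideal that is not covered by \cite[Theorem 5.6]{V}.

\begin{example}
Take $n=3$, $m=5$, $\sigma_1=\{1,2,3\}$, and $\sigma_2=\{3,4,5\}$. Then $(N_0,N_1,N_2)=(2,4,1)$, so $(\rk_0,\rk_1,\rk_2)=(2,12,6)$, and $\rk_\ell=0$ for $\ell\geq3$. By Theorem \ref{thm:betti}, the Betti table of $R/K'$ is
$$\begin{array}{c|ccccccc}
 &0&1&2&3&4&5&6\\ \hline
0&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
2&\cdot&8&3&\cdot&\cdot&\cdot&\cdot\\
3&\cdot&\cdot&24&40&30&12&2
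\end{array}$$
\end{example}

\end{document}
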